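\documentclass[11pt, twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dimnuc}{\dim_{\operatorname{nuc}}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}

\title[Nuclear Dimension for Virtually Abelian Groups]{An Elementary Computation of Nuclear Dimension for Virtually Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 46L05}

\begin{abstract}
Chan, Lippert, Moutzouris, and Weld proved that the $C^*$-algebra of a finitely generated virtually abelian group $G$ has nuclear dimension $h(G)$, the Hirsch length of $G$. We give a short proof of both inequalities that does not use irreducible representations or the structure of subhomogeneous algebras. For the lower bound, we find $C_0(\R^{h(G)})$ as a hereditary subalgebra of a quotient of $C^*(G)$. For the upper bound, we write down completely positive approximations through finite quotients of $G$. Both constructions come from the transfer of cocycles.
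\end{abstract}

\maketitle

\section{Introduction}

How much of a discrete group $G$ can be read from $C^*(G)$? For $G=\Z^r$ we have $C^*(G)\cong C(\T^r)$, and the rank is recovered as the dimension of the torus. If $G$ only contains $\Z^r$ with finite index, then $r$ is called the Hirsch length $h(G)$, and the nuclear dimension of Winter and Zacharias \cite{WZ10} can take the place of the dimension of the torus. This is the main result of Chan, Lippert, Moutzouris, and Weld \cite{CLMW25}, and our purpose is to give it a simpler proof.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Every finitely generated virtually abelian group $G$ satisfies $\dimnuc C^*(G)=h(G)$.
\end{thm}

Finite nuclear dimension is known for much larger classes, including finitely generated virtually nilpotent groups \cite{EGM19} and virtually polycyclic groups \cite{EW24}. The interest of Theorem \ref{thm:A} lies in the exact value. The upper bound is due to B\"onicke and Li \cite[Prop.~2.14]{BL24}, who write $C^*(G)$ as a twisted crossed product, then as a continuous field over an orbit space, and apply a general dimension estimate for such fields. They also give a lower bound for groupoid algebras that covers split extensions \cite[Rem.~2.13]{BL24}.

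The general lower bound in \cite{CLMW25} is reached through the spectrum. The Mackey Machine is used to embed an orbit space of characters in a stratum of the primitive ideal space. After the orbit space is shown to have dimension $h(G)$ and the stratum to be totally normal, Winter's formula for subhomogeneous algebras \cite{Win04} finishes the argument. Glebe, Karmakar, and Moutzouris \cite{GKM26} have since extended the theorem to rational twists, again using the Mackey Machine and Winter's formula.

We need none of these tools. For the lower bound, we pass to a crystallographic quotient and cut down by a ball in $\T^r$ that is disjoint from its other translates. What remains is commutative. For the upper bound, we verify the definition directly by means of the following approximations.

\begin{thm}[Proposition \ref{prop:upper}]
Let $A\cong\Z^r$ be a normal subgroup of finite index $n$ in $G$. The identity map of $C^*(G)$ is a point-norm limit, as $m\to\infty$, of compositions
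\[
C^*(G)\xrightarrow{\ \psi_m\ }C^*(G/A^{mn})^{\oplus(r+1)}\xrightarrow{\ \varphi_m\ }C^*(G),
\]
where $\psi_m$ is the quotient map in each coordinate and $\varphi_m$ is unital, completely positive, and order zero on each of the $r+1$ summands.
\end{thm}

The only results on nuclear dimension that we quote are the three basic properties in Proposition \ref{prop:WZ}. Several of our ingredients are familiar from other settings. Lemma \ref{lem:transfer} is the corestriction map of group cohomology \cite[III.9]{Bro82}, and Proposition \ref{prop:quotient} is a classical averaging argument in the style of Zassenhaus \cite{Zas48}. Characters with smallest stabilizer are also the starting point of \cite[Sec.~3]{CLMW25}. Cutting down by a set with disjoint translates is standard for crossed products (cf.\ \cite{Gre77}), and Jabbari \cite{Jab26} obtains the lower bound for the infinite dihedral group in a similar way, from the ideal $C_0((0,1),M_2)$. Patching with a central partition of unity is the method of Carri\'on \cite{Car11} for continuous fields. Our contribution is to assemble these into a direct proof, with the partition of unity and the maps being patched given by explicit formulas.

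\section{Preliminaries}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

\subsection{Virtually abelian groups.}
Throughout, $G$ is finitely generated and virtually abelian. Thus it has a normal subgroup $A\cong\Z^r$ of finite index $n$, where $r=h(G)$. We write $A$ multiplicatively and fix a basis $a_1,\dots,a_r$. For $k\geq1$, the subgroup $A^k:=\{a^k: a\in A\}$ is normal and has finite index in $G$.

Let $X:=\operatorname{Hom}(A,\T)\cong\T^r$. The group $G$ acts on $X$, and on functions on $X$, by
\[
(g\cdot\chi)(a)=\chi(g^{-1}ag),\qquad (g\cdot f)(\chi)=f(g^{-1}\cdot\chi).
\]
Both actions are trivial on $A$. We also fix $\omega_0,\dots,\omega_r\in\T$ generating a copy of $\Z^{r+1}$. For instance, take $\omega_j=\exp(2\pi i\tau^{j+1})$ with $\tau\in\R$ transcendental.

\subsection{Group \texorpdfstring{$C^*$}{C*}-algebras.}
Since $G$ is amenable, we may regard $C^*(G)$ as the algebra on $\ell^2(G)$ generated by the left translations $u_g$. The subalgebra $C^*(A)$ is identified with $C(X)$ by $u_a(\chi)=\chi(a)$, and then
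\begin{equation}\label{eq:cov}
u_gfu_g^*=g\cdot f
\end{equation}
for $f\in C(X)$ and $g\in G$. By the spectral theorem, bounded Borel functions on $X$ also act on $\ell^2(G)$, and we use the same symbol for a function and its operator. Uniqueness of the spectral measure shows that \eqref{eq:cov} holds for these functions too.

\subsection{Nuclear dimension.}
A completely positive (c.p.) map has \emph{order zero} if it preserves orthogonality of positive elements. A $C^*$-algebra $B$ has $\dimnuc B\leq d$ if $\id_B$ is a point-norm limit of compositions
\[
B\xrightarrow{\ \psi\ }F_0\oplus\dots\oplus F_d\xrightarrow{\ \varphi\ }B,
\]
with each $F_j$ finite dimensional, $\psi$ a c.p.\ contraction, and each $\varphi|_{F_j}$ a c.p.\ order zero contraction. Requiring $\varphi$ itself to be contractive defines the \emph{decomposition rank} $\dr B$ of \cite{KW04}, so $\dimnuc B\leq\dr B$. Recall that a $C^*$-subalgebra $C\subseteq B$ is \emph{hereditary} if and only if $CBC\subseteq C$.

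\begin{prop}[{\cite[Props.~2.3--2.5]{WZ10}}]\label{prop:WZ}
Nuclear dimension does not increase on passing to a quotient or to a hereditary subalgebra. If $U$ is a second countable, locally compact Hausdorff space, then $\dimnuc C_0(U)$ is the covering dimension of $U$. In particular, $\dimnuc C_0(\R^r)=r$.
\end{prop}

\section{Results on Cocycles of Virtually Abelian Groups}\label{sec:cocycles}

In this section we recall the transfer and apply it twice, once for each inequality.

\subsection{The transfer.}
Let $M$ be an abelian group on which $G$ acts by automorphisms. A map $c\colon G\to M$ is a \emph{cocycle} if $c(gg')=c(g)+g\cdot c(g')$ for all $g,g'\in G$. Fix a set $T$ of representatives for $G/A$.

\begin{lemma}\label{lem:transfer}
Suppose that $A$ acts trivially on $M$, and let $\ell\colon A\to M$ be a homomorphism. There is a cocycle $c\colon G\to M$ with
\[
c(a)=\sum_{t\in T}t\cdot\ell(t^{-1}at)\qquad\text{for all }a\in A.
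\]
\end{lemma}

\begin{proof}
Define $f\colon G\to M$ by $f(ta)=t\cdot\ell(a)$ for $t\in T$ and $a\in A$. Then $f(xa)=f(x)+x\cdot\ell(a)$ for all $x\in G$, so $f(gx)-g\cdot f(x)$ depends only on $g$ and the coset $xA$. Put
\[
c(g):=\sum_{xA\in G/A}\bigl(f(gx)-g\cdot f(x)\bigr).
\]
The cocycle identity follows by summing
\[
f(gg'x)-gg'\cdot f(x)=\bigl(f(gg'x)-g\cdot f(g'x)\bigr)+g\cdot\bigl(f(g'x)-g'\cdot f(x)\bigr)
\]
over $G/A$, since $g'$ permutes the cosets. The formula for $c(a)$ holds because $f(t)=0$ and $f(at)=t\cdot\ell(t^{-1}at)$.
\end{proof}

\subsection{A crystallographic quotient.}

\begin{prop}\label{prop:quotient}
$G$ has a quotient $\Gamma$ containing a normal subgroup $\Lambda\cong\Z^r$ of finite index which is its own centralizer in $\Gamma$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:transfer} to $M=A$, with the conjugation action, and $\ell=\id$. We get a cocycle $c\colon G\to A$ with $c(a)=a^n$ for $a\in A$. The cocycle identity says that $g\mapsto(c(g),\operatorname{Ad}g)$ is a homomorphism $G\to A\rtimes\Aut(A)$. Let $\Gamma$ be its image and let $\Lambda:=\Gamma\cap(A\times\{\id\})$.

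The normal subgroup $\Lambda$ contains $A^n\times\{\id\}$, which is the image of $A$. Hence $\Lambda\cong\Z^r$ and $[\Gamma:\Lambda]<\infty$. If $(b,\alpha)\in\Gamma$ centralizes $\Lambda$, then $\alpha(a)^n=a^n$ for all $a\in A$. As $A$ is torsion-free, $\alpha=\id$, and so $(b,\alpha)\in\Lambda$.
\end{proof}

\subsection{Equivariant logarithms.}
Next we cover $X$ by $r+1$ invariant open sets, on each of which the functions $u_a^n$ have continuous logarithms that extend to a cocycle on $G$.

\begin{prop}\label{prop:logs}
There are $G$-invariant continuous functions $p_0,\dots,p_r\colon X\to[0,1]$ with sum $1$, and cocycles $c_0,\dots,c_r$ on $G$ with values in the bounded Borel functions $X\to\R$, such that for each $j$:
\begin{enumerate}[label=(\roman*)]
\item $c_j(g)$ is continuous on the open set $\{p_j\neq0\}$ for all $g\in G$;
\item $\exp(ic_j(a))=u_a^n$ for all $a\in A$.
\end{enumerate}
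\end{prop}

\begin{proof}
Let $S\subseteq A$ be the finite set of all conjugates in $G$ of $a_1,\dots,a_r$. The functions
\[
d_j(\chi):=\prod_{s\in S}|\chi(s)-\omega_j|\qquad(0\leq j\leq r)
\]
are continuous and $G$-invariant. If they all vanished at some $\chi$, then $\chi(A)$, an abelian group with $r$ generators, would contain $\langle\omega_0,\dots,\omega_r\rangle\cong\Z^{r+1}$. This is impossible, so we may set $p_j:=d_j/(d_0+\dots+d_r)$.

Fix $j$, and let $M$ be the additive group of bounded Borel functions $X\to\R$ that are continuous on $\{p_j\neq0\}$. This set is invariant, so $G$ acts on $M$. Choose a bounded branch $\arg_j\colon\T\to\R$ of the argument that is continuous away from $\omega_j$. Since $u_{a_k}$ omits the value $\omega_j$ on $\{p_j\neq0\}$, we can define a homomorphism $\ell\colon A\to M$ on the basis by $\ell(a_k):=\arg_j\circ\,u_{a_k}$. Then $\exp(i\ell(a))=u_a$ for all $a\in A$. The cocycle $c_j\colon G\to M$ given by Lemma \ref{lem:transfer} satisfies (i), and
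\[
\exp(ic_j(a))=\prod_{t\in T}t\cdot u_{t^{-1}at}=u_a^n.\qedhere
\]
\end{proof}

\section{Proof of the main result}

The two inequalities are proved separately. The lower bound uses Proposition \ref{prop:quotient}. For the upper bound, we use the cocycles of Proposition \ref{prop:logs} to perturb the regular representation, in $r+1$ ways, to representations of a finite quotient of $G$. When $G=A=\Z$, this amounts to rounding $z\in\T$ to a nearby root of unity. Each perturbation has discontinuities, and multiplying by the partition of unity removes them.

\subsection{The lower bound.}

\begin{prop}\label{prop:lower}
$\dimnuc C^*(G)\geq r$.
\end{prop}

\begin{proof}
With $\Gamma$ as in Proposition \ref{prop:quotient}, $C^*(\Gamma)$ is a quotient of $C^*(G)$. By Proposition \ref{prop:WZ}, we may therefore replace $(G,A)$ by $(\Gamma,\Lambda)$ and assume that $A$ is its own centralizer.

The character $\chi$ with $\chi(a_k)=\omega_k$ for $1\leq k\leq r$ is injective. Every $g\notin A$ moves some element of $A$, and hence $g\cdot\chi\neq\chi$. Since $G/A$ is finite, $\chi$ has an open neighborhood $U\cong\R^r$ with $U\cap g\cdot U=\varnothing$ for all $g\notin A$. For $f,f'\in C_0(U)\subseteq C(X)$, the product
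\[
fu_gf'=f\,(g\cdot f')\,u_g
\]
is zero if $g\notin A$ and belongs to $C_0(U)$ if $g\in A$. The $u_g$ span a dense subspace, so $C_0(U)$ is hereditary in $C^*(G)$. Proposition \ref{prop:WZ} gives $r=\dimnuc C_0(U)\leq\dimnuc C^*(G)$.
\end{proof}

\subsection{The upper bound.}
For $m\geq1$, let $F_m:=C^*(G/A^{mn})$, which is finite dimensional. Let $\psi_m\colon C^*(G)\to F_m^{\oplus(r+1)}$ be the $*$-homomorphism given by the quotient map in each coordinate.

\begin{prop}\label{prop:upper}
There are unital c.p.\ maps $\varphi_m\colon F_m^{\oplus(r+1)}\to C^*(G)$, of order zero on each copy of $F_m$, such that $\varphi_m\psi_m\to\id$ in the point-norm topology. In particular, $\dr C^*(G)\leq r$.
\end{prop}

\begin{proof}
Take $p_j$ and $c_j$ from Proposition \ref{prop:logs}; they do not depend on $m$. For a function $f$ on $X$, write $f^{(m)}(\chi):=f(\chi^m)$. This operation commutes with the action of $G$, and $u_a^{(m)}=u_a^m$. Fix $m$ and define unitaries on $\ell^2(G)$ by
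\[
v_j(g):=\exp\Bigl(-\frac{i}{mn}\,c_j(g)^{(m)}\Bigr),\qquad \pi_j(g):=v_j(g)\,u_g.
\]

\begin{claim}
$\pi_j$ is a representation of $G$ that is trivial on $A^{mn}$.
\end{claim}

By \eqref{eq:cov} and the cocycle identity,
\[
\pi_j(g)\pi_j(g')=v_j(g)\,\bigl(g\cdot v_j(g')\bigr)\,u_{gg'}=\pi_j(gg').
\]
For $a\in A$, both $v_j(a)$ and $u_a$ are functions on $X$, and Proposition \ref{prop:logs}(ii) gives
\[
\pi_j(a)^{mn}=\exp\bigl(-ic_j(a)\bigr)^{(m)}\,u_a^{mn}=u_a^{-mn}u_a^{mn}=1.
\]
This proves the claim. Thus $\pi_j$ induces a unital $*$-homomorphism from $F_m$ to the bounded operators on $\ell^2(G)$, which we also call $\pi_j$.

\begin{claim}
The map $x\mapsto p_j^{(m)}\pi_j(x)$ is a c.p.\ order zero contraction from $F_m$ into $C^*(G)$.
\end{claim}

The positive contraction $p_j^{(m)}$ is a $G$-invariant function, so it commutes with every $u_g$ and every $v_j(g)$, and hence with the range of $\pi_j$. The map is therefore a c.p.\ order zero contraction. The function $p_j\exp(-ic_j(g)/(mn))$ is continuous on all of $X$, because the second factor has modulus one and is continuous wherever $p_j\neq0$. Hence $p_j^{(m)}v_j(g)\in C(X)$ and $p_j^{(m)}\pi_j(g)\in C^*(G)$ for all $g\in G$. This proves the claim.

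Now define
\[
\varphi_m(x_0,\dots,x_r):=\sum_{j=0}^rp_j^{(m)}\pi_j(x_j).
\]
Since $\sum_jp_j^{(m)}=1$, this c.p.\ map is unital, and so it is contractive. For $g\in G$, the inequality $|e^{i\theta}-1|\leq|\theta|$ yields
\[
\|\varphi_m\psi_m(u_g)-u_g\|
\leq\Bigl\|\sum_{j=0}^rp_j^{(m)}\bigl(v_j(g)-1\bigr)\Bigr\|_\infty
\leq\frac{1}{mn}\max_j\|c_j(g)\|_\infty,
\]
which tends to $0$ as $m\to\infty$. The maps $\varphi_m\psi_m$ are contractions and the $u_g$ span a dense subspace, so $\varphi_m\psi_m(x)\to x$ for every $x\in C^*(G)$.
\end{proof}

\begin{thm}\label{thm:main}
Every finitely generated virtually abelian group $G$ satisfies
\[
\dimnuc C^*(G)=\dr C^*(G)=h(G).
\]
\end{thm}

\begin{proof}
Propositions \ref{prop:lower} and \ref{prop:upper} give $r\leq\dimnuc C^*(G)\leq\dr C^*(G)\leq r$, and $r=h(G)$.
\end{proof}

\end{document}
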